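\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,parskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\def\HH{\mathscr{H}}
\def\MM{\mathscr{M}}
\def\KK{\mathscr{K}}
\def\K{\mathcal{K}}
\def\RR{\mathcal{R}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\phi{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\tr}{\operatorname{tr}}

\title{Onto multipliers between model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the pairs of inner functions whose model spaces are carried onto each other by a multiplier. Such a multiplier is bounded and invertible up to isometric factors, and it acts on the associated canonical systems as a bi-Lipschitz map, with a sharp constant. Equality of regular de Branges spaces is decided by the size of the reproducing kernels along chains. The classification problem is a complete $K_\sigma$ equivalence relation.
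\end{abstract}

\maketitle

\section{Introduction}

Let $u$ and $v$ be non-constant inner functions on the unit disk $\D$, let $\K_u := H^2\ominus uH^2$ and $\K_v$ be their {\em model spaces}, and let $\MM(u,v)$ consist of the analytic functions $\phi$ with $\phi\K_u\subseteq\K_v$. Call $u$ and $v$ {\em equivalent} if there is an {\em onto multiplier}, that is, an analytic $\phi$ with
$$\phi\K_u=\K_v.$$
Our subject is the problem of deciding when this happens.

The problem goes back to Crofoot \cite{Cr}. He showed that the isometric onto multipliers come from Frostman shifts, and he asked whether every onto multiplier is bounded. Fricain, Hartmann, and Ross \cite{FHR} observed that an example of Lyubarskii and Seip \cite{LS} gives a negative answer. They also described $\MM(u,v)$ by a Toeplitz kernel and a Carleson measure condition. The latter can be tested, for a given $\phi$, with the two weight theorem of \cite{LSSUW}.

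A second source of the problem is the theory of entire functions, where it asks when two de Branges spaces are equal as sets. When one of them is the Paley--Wiener space, this is the question behind the description of Fourier frames \cite{LS,OS}, and Bessonov \cite{Be} found that it imposes a Muckenhoupt condition on diagonal Hamiltonians. Poltoratski \cite{Po,Po2} meets the general question as that of describing Toeplitz equivalence classes.

We begin with arbitrary inner functions. Theorem \ref{lift} says that every onto multiplier is an invertible element of $H^\infty$ placed between two isometric multipliers. This gives a necessary and sufficient condition for equivalence of Helson--Szeg\H{o} type. We also show that the logarithm of an onto multiplier always belongs to $BMOA$.

We then pass to the canonical system attached to an inner function. Theorem \ref{bilip} shows, again for all inner functions, that an onto multiplier induces a change of variable which distorts the Gram determinants of solutions by a bounded factor, on every interval and at every real energy. The constant is sharp. The same proof gives a global stability estimate for the inverse spectral problem.

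The obvious necessary condition for two de Branges spaces to coincide is that their reproducing kernels have comparable norms. It is not sufficient. Theorem \ref{chain} shows that it becomes sufficient, even when required only on the real line, if it holds along two complete chains with matching exponential types. Moreover, every equality of regular de Branges spaces arises in this way. As a special case, two determinate measures are comparable exactly when their Christoffel functions are.

Our necessary and sufficient conditions involve auxiliary objects. We do not obtain a test in terms of the zeros of $u$ and $v$ alone, nor a criterion for $\MM(u,v)\neq\{0\}$. The last section shows that complete invariants of the usual spectral kind do not exist, even when $|U'|\asymp1$ in the upper half plane.

\section{Notation and first observations}

For background on Hardy and model spaces see \cite{GMR,Ga}. We write $m$ for normalized Lebesgue measure on $\T$, $\|\cdot\|$ for the norm of $L^2(m)$, and
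$$k^u_\lambda(z)=\frac{1-\overline{u(\lambda)}u(z)}{1-\overline\lambda z}$$
for the kernel of $\K_u$. A function $g\in H^2$ is an {\em isometric multiplier} of $\K_u$ if $\|gf\|=\|f\|$ for all $f\in\K_u$. Crofoot's function $\sqrt{1-|a|^2}/(1-\overline au)$, $a\in\D$, is an example. The {\em distortion} of an onto multiplier is $\|M_\phi\|\|M_\phi^{-1}\|$, where $M_\phi:\K_u\to\K_v$ is multiplication by $\phi$.

By \cite[Theorem 3.1]{FHR},
\begin{equation}\label{fhr}
\phi\in\MM(u,v)\iff \phi\in H^2,\quad v\overline{u\phi}\in H^2,\quad \|\phi f\|\lesssim\|f\|\ \ (f\in\K_u).
\end{equation}
Let $\phi$ be an onto multiplier and apply this to $\phi$ and to $1/\phi$. We see that $\phi$ and $v\overline{u\phi}$ belong to $H^2$ together with their reciprocals. They are therefore outer functions with the same modulus. After multiplying $\phi$ by a unimodular constant we may assume that
\begin{equation}\label{real}
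v\overline\phi=u\phi\quad\text{a.e. on }\T.
\end{equation}
The identity $M_\phi^*k^v_\lambda=\overline{\phi(\lambda)}k^u_\lambda$ also gives
\begin{equation}\label{point}
|\phi|^2(1-|u|^2)\asymp1-|v|^2\quad\text{on }\D.
\end{equation}

In the upper half plane $\C_+$ we use capital letters and write $\KK_U$ for the model space. The Cayley transform preserves multipliers, their distortion, and \eqref{real}; see \cite[\S6]{FHR}.

The following lemma is the disk version of the argument in \cite[Theorem 23]{dB}.

\begin{Lemma}\label{renorm}
Let $\|\cdot\|_*$ be an equivalent Hilbert norm on $\K_u$ such that $\|zf\|_*=\|f\|_*$ whenever $f,zf\in\K_u$. Then there are an inner function $w$ and a multiplier $\psi$ from $\K_u$ onto $\K_w$ with $\|f\|_*=\|\psi f\|$.
\end{Lemma}

\begin{proof}
We use the new inner product throughout, and write $k(z,\lambda)$ for its kernel. Multiplication by $z$ is a unitary map between the closed hyperplanes $\{f:zf\in\K_u\}$ and $\{f:f(0)=0\}$. Let $e_1$ and $e_0$ be unit vectors orthogonal to them, in this order. Comparing the kernels of the two hyperplanes gives
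$$(1-\overline\lambda z)k(z,\lambda)=e_0(z)\overline{e_0(\lambda)}-ze_1(z)\overline{\lambda e_1(\lambda)}.$$
Hence $|e_0|^2-|ze_1|^2\asymp1-|u|^2$ on $\D$. It follows that $e_0$ has no zeros and that $w=ze_1/e_0$ is inner. Now $k(z,\lambda)=e_0(z)\overline{e_0(\lambda)}k^w_\lambda(z)$, and we take $\psi=1/e_0$.
\end{proof}

\section{A lifting theorem}

We first show that isometric multipliers are the only cause of unboundedness.

\begin{Theorem}\label{lift}
For inner $u$ and $v$ and $\kappa>1$, the following are equivalent:
\begin{enumerate}
\item[(i)] there is a multiplier from $\K_u$ onto $\K_v$ with distortion less than $\kappa$;
\item[(ii)] there are isometric multipliers $g_1$ of $\K_u$ and $g_2$ of $\K_v$, with $1/g_1,1/g_2\in H^\infty$, and an invertible $h\in H^\infty$ with $\|h\|_\infty\|1/h\|_\infty<\kappa$, such that $\phi=hg_1/g_2$ satisfies \eqref{real}.
\end{enumerate}
The function $\phi$ in {\rm(ii)} is then an onto multiplier, and every onto multiplier has this form up to a constant factor.
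\end{Theorem}

\begin{proof}
$(ii)\implies(i)$: Since $|\phi|\lesssim|g_1|$ and $|1/\phi|\lesssim|g_2|$, we get $\phi\K_u=\K_v$ from \eqref{fhr}. The identity $\|\phi f\|=\|g_2\phi f\|=\|hg_1f\|$ bounds the distortion.

$(i)\implies(ii)$: Normalize the multiplier $\phi$ by \eqref{real}. Choose $0<a<\|M_\phi^{-1}\|^{-2}$ and $b>\|M_\phi\|^2$ with $b/a<\kappa^2$. The forms
$$Q_1(f)=\|\phi f\|^2-a\|f\|^2,\qquad Q_2(f)=b\|f\|^2-\|\phi f\|^2$$
are comparable to $\|f\|^2$ on $\K_u$. For small $\varepsilon>0$ so are the forms $Q_j(f)-\varepsilon(\|f\|^2+\|\phi f\|^2)$, and Lemma \ref{renorm} writes these as $\|\psi_jf\|^2$. Thus
$$Q_j(f)=\int_\T|f|^2\rho_j\,dm,\qquad\rho_j:=|\psi_j|^2+\varepsilon(1+|\phi|^2)\in L^1.$$
Let $g_1$ and $h$ be outer functions with
$$|g_1|^2=\frac{\rho_1+\rho_2}{b-a},\qquad|h|^2=\frac{b\rho_1+a\rho_2}{\rho_1+\rho_2},$$
and put $g_2=hg_1/\phi$. Then $a\leq|h|^2\leq b$ and
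$$\|g_1f\|^2=\frac{Q_1(f)+Q_2(f)}{b-a}=\|f\|^2,\quad
\|g_2\phi f\|^2=\frac{bQ_1(f)+aQ_2(f)}{b-a}=\|\phi f\|^2.$$
Finally $|g_1|\gtrsim1+|\phi|$ on $\T$, so the outer functions $1/g_1$ and $1/g_2$ are bounded.
\end{proof}

Aleksandrov \cite{Al} proved that $\K_u$ embeds isometrically in $L^2(\mu)$ exactly when $\mu$ is the Clark measure of $ub$ for some $b$ in the closed unit ball of $H^\infty$. The absolutely continuous part of that measure has density $(1-|b|^2)/|1-ub|^2$. This removes all mention of model spaces from our condition. A tilde denotes the conjugate function.

\begin{Corollary}
Two inner functions $u$ and $v$ are equivalent if and only if there are $b_1,b_2$ in the closed unit ball of $H^\infty$, a real $\beta\in L^\infty$, and $c\in\T$ such that the weights
$$w_1=\frac{1-|b_1|^2}{|1-ub_1|^2},\qquad w_2=\frac{1-|b_2|^2}{|1-vb_2|^2}$$
are bounded away from zero on $\T$ and
$$v=cu\exp\big(i(\beta+\log w_1-\log w_2)^{\sim}\big).$$
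\end{Corollary}

\begin{proof}
For necessity take $w_j=|g_j|^2$ and $\beta=\log|h|^2$. For sufficiency, a suitable outer $\phi$ with $|\phi|^2=e^\beta w_1/w_2$ satisfies \eqref{real}. Since $|\phi|^2\lesssim w_1$ and $|\phi|^{-2}\lesssim w_2$, we can apply \eqref{fhr} to $\phi$ and $1/\phi$.
\end{proof}

\begin{Remark}
Representing a single positive truncated Toeplitz form by a measure is the theme of \cite{BBK}. Theorem \ref{lift} represents two such forms by comparable measures. In general one cannot take $g_1=1$. Indeed, Looi \cite{Lo} shows that outside the one-component class there are equivalent de Branges norms with no bounded representing density.
\end{Remark}

\section{The size of an onto multiplier}

Crofoot's question has a positive answer once boundedness of $\log|\phi|$ is relaxed to bounded mean oscillation. Let $P_\lambda$ be the Poisson kernel.

\begin{Theorem}\label{bmo}
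If $\phi\K_u=\K_v$ with distortion $\kappa$, then
$$\int_\T\big|\log|\phi|-\log|\phi(\lambda)|\big|P_\lambda\,dm\leq\pi+\log(1+\kappa^2),\qquad\lambda\in\D.$$
Consequently $\log\phi\in BMOA$.
\end{Theorem}

\begin{proof}
Put $f=k^v_\lambda/\phi\in\K_u$ and consider the outer function
$$F=\frac f{k^u_\lambda}=\frac{1-\overline{v(\lambda)}v}{\phi\,(1-\overline{u(\lambda)}u)}.$$
Crofoot's isometric multiplier with $a=u(\lambda)$ gives $\int|F|^2P_\lambda\,dm=\|f\|^2/\|k^u_\lambda\|^2$. Hence
$$\int_\T\Big|\frac F{F(\lambda)}\Big|^2P_\lambda\,dm
=\frac{\|M_\phi^{-1}k^v_\lambda\|^2\,\|M_\phi^*k^v_\lambda\|^2}{\|k^v_\lambda\|^4}\leq\kappa^2.$$
The function $\log|F/F(\lambda)|$ has mean zero for $P_\lambda\,dm$, and $2\log^+x\leq\log(1+x^2)$. By Jensen's inequality its mean modulus is at most $\log(1+\kappa^2)$.

Next, $L=\log(1-\overline{u(\lambda)}u)-\log(1-|u(\lambda)|^2)$ vanishes at $\lambda$, so
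$$\int_\T(\Re L)^2P_\lambda\,dm=\int_\T(\Im L)^2P_\lambda\,dm\leq\frac{\pi^2}4.$$
The same holds for $v$. Adding the three contributions proves the inequality. The last assertion follows from \cite[Ch.~VI]{Ga}.
\end{proof}

For exponentials the next statement is a classical consequence of Pavlov's theorem \cite{HNP}.

\begin{Corollary}
Let $U$ be a meromorphic inner function on $\C_+$, and suppose that the normalized kernels at real points $t_n$ form a Riesz basis of $\KK_U$. If $N$ is the counting function of $(t_n)$, then $\arg U-2\pi N\in BMO(\R)$.
\end{Corollary}

\begin{proof}
Apply Lemma \ref{renorm} to the form $\sum|F(t_n)|^2/|U'(t_n)|$ to obtain $\Phi\KK_U=\KK_V$. Equivalent inner functions have the same boundary spectrum \cite{Cr}. So $V$ is meromorphic, and $\Phi$ is analytic and zero-free on $\R$. The kernels of $\KK_V$ at the $t_n$ form an orthogonal basis, so $(t_n)$ is a full level set of $V$ and $\arg V-2\pi N$ is bounded. By \eqref{real} and Theorem \ref{bmo}, $\arg V-\arg U\in BMO(\R)$.
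\end{proof}

\section{Canonical systems}

\subsection*{Hamiltonians and chains}
We recall what we need from \cite{dB,Re}. A {\em Hamiltonian} is a measurable function $H$ on $[0,\infty)$ whose values are real positive semidefinite $2\times2$ matrices of trace one. Let $T(t,z)$, with $T(0,z)=I$, be the fundamental matrix of
$$y'=zJHy,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$
and let $\xi(t,z)$ be its first column. We write $L^2_H$ for the space with squared norm $\int y^*Hy$.

For $z\in\C_+$ the {\em Weyl function} $q$ is defined by requiring that the solution with $y(0)=(q(z),1)^{\top}$ lie in $L^2_H(0,\infty)$. The squared norm of this solution is $\Im q(z)/\Im z$. Every analytic self-map of $\C_+$ is the Weyl function of exactly one Hamiltonian. We only consider those without a linear term,
$$q(z)=c+\int_\R\Big(\frac1{x-z}-\frac x{1+x^2}\Big)d\mu(x),\qquad c\in\R,\quad\mu\neq0,$$
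and call $\mu$ the {\em spectral measure}.

An open interval is {\em indivisible} if $H$ equals a constant rank one projection almost everywhere on it. Let $\RR(H)$ be the closed set of points of $[0,\infty)$ lying in no such interval.

A non-zero de Branges space is {\em regular} if it is invariant under all the operators
$$R_wF=\frac{F-F(w)}{z-w},\qquad w\in\C.$$
Its elements are of Cartwright class and have no common zero. Its {\em type} is the largest of their exponential types. We use the following three facts.

\begin{enumerate}
\item[(a)] For $t>0$, $K_t(z,w)=\int_0^t\xi(s,w)^*H(s)\xi(s,z)\,ds$ is the kernel of a regular de Branges space $\HH_t$, which is contained contractively in $L^2(\mu)$. On the closure of an indivisible interval, $K_t$ is affine in $t$ and the type is constant. We put $\HH_0=\{0\}$.
\item[(b)] For $t\in\RR(H)$, the map $\mathcal Ff(z)=\int_0^t\xi(s,z)^{\top}H(s)f(s)\,ds$ is a coisometry from $L^2_H(0,t)$ onto $\HH_t$. Its initial space consists of the $f$ for which $Hf$ is constant on each indivisible interval.
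\item[(c)] The map $t\mapsto\HH_t$ is an increasing bijection from $\RR(H)\setminus\{0\}$ onto the set of all regular de Branges spaces contained isometrically in $L^2(\mu)$.
\end{enumerate}
Fact (c) rests on de Branges' ordering theorem.

For real $\lambda$ and $s\leq t$ put
$$G_\lambda(s,t)=\int_s^tT(p,\lambda)^{\top}H(p)T(p,\lambda)\,dp,\qquad d_\lambda(s,t)=\sqrt{\det G_\lambda(s,t)}.$$
The determinant is a Lorentzian form on the symmetric matrices, so $d_\lambda$ is the Lorentzian distance between points of the curve $t\mapsto G_\lambda(0,t)$.

Since $TJT^{\top}=J$, variation of constants shows that every solution $y$ with spectral parameter $z$ satisfies
\begin{equation}\label{voc}
y=T(\cdot,\lambda)y(0)+(z-\lambda)W_\lambda y,
\end{equation}
where
$$W_\lambda f(p)=T(p,\lambda)J\int_0^pT(r,\lambda)^{\top}H(r)f(r)\,dr.$$
The first part of the next lemma is a standard computation.

\begin{Lemma}\label{hs}
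The compression of $W_\lambda$ to $L^2_H(s,t)$ has Hilbert--Schmidt norm $d_\lambda(s,t)$. If $s,t\in\RR(H)$, the same is true of the operator induced by $R_\lambda$ on $\HH_t/\HH_s$.
\end{Lemma}

\begin{proof}
Write $T=T(\cdot,\lambda)$, $A=T^{\top}HT$, and $G=G_\lambda(s,t)$. After the isometry $f\mapsto H^{1/2}f$, the kernel of $W_\lambda$ becomes
\begin{equation}\label{ker}
H(p)^{1/2}T(p)JT(r)^{\top}H(r)^{1/2}\,\mathbf 1_{\{r<p\}}.
\end{equation}
For $r<p$ its squared norm is $\tr\big(A(p)JA(r)J^{\top}\big)$, which is symmetric in $p$ and $r$. The integral over $s<r<p<t$ is therefore $\frac12\tr(GJGJ^{\top})=\det G$.

By \eqref{voc}, $R_\lambda\mathcal F=\mathcal FW_\lambda^*$. On an indivisible interval with $H=ee^{\top}$, the row $e^{\top}T$ is constant and $e^{\top}TJT^{\top}e=0$. So \eqref{ker} is constant in each variable on each indivisible interval. This means that compressing $W_\lambda$ to the initial space of $\mathcal F$ does not change it. Now use (b).
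\end{proof}

\subsection*{A distortion theorem}
Let $U$ be inner on $\C_+$. After multiplying $U$ by a unimodular constant if necessary, $q=i(1+U)/(1-U)$ has no linear term. Call its Hamiltonian $H_U$. The measure $\mu$ is singular, and Clark's map
$$\mathcal C_Uf(z)=\frac{1-U(z)}{2i\sqrt\pi}\int_\R\frac{f(x)}{x-z}\,d\mu(x)$$
is unitary from $L^2(\mu)$ onto $\KK_U$. It satisfies $\mathcal C_U\overline f=U\,\overline{\mathcal C_Uf}$ a.e.\ on $\R$.

When two Hamiltonians are present, we mark the corresponding objects with the indices $1$ and $2$.

\begin{Theorem}\label{bilip}
Let $H_1$ and $H_2$ be Hamiltonians, and assume one of the following:
\begin{enumerate}
\item[(i)] $H_1=H_U$, $H_2=H_V$, and there is a multiplier from $\KK_U$ onto $\KK_V$ with distortion $\kappa$;
\item[(ii)] $\mu_1\leq\mu_2\leq\kappa^2\mu_1$.
\end{enumerate}
Then there is an increasing bijection $\tau:\RR(H_1)\to\RR(H_2)$ such that
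$$\kappa^{-1}d^{(1)}_\lambda(s,t)\leq d^{(2)}_\lambda(\tau(s),\tau(t))\leq\kappa\,d^{(1)}_\lambda(s,t)$$
for all $s<t$ in $\RR(H_1)$ and all $\lambda\in\R$.
\end{Theorem}

\begin{proof}
We first construct an isomorphism $Y:L^2(\mu_1)\to L^2(\mu_2)$, with $\|Y\|\|Y^{-1}\|\leq\kappa$, which commutes with complex conjugation and satisfies
\begin{equation}\label{const}
f-xg\text{ is constant }\mu_1\text{-a.e.}\iff Yf-xYg\text{ is constant }\mu_2\text{-a.e.}
\end{equation}
In case (ii) take the identity.

In case (i) let $X=\mathcal C_V^{-1}M_\Phi\mathcal C_U$, where the multiplier $\Phi$ is normalized by \eqref{real}. Then $X$ commutes with conjugation. Let $\Gamma_1$ be the set of pairs $(p,p')$ of elements of $L^2(\mu_1)$ with $\mathcal C_Up'=z\,\mathcal C_Up$, and define $\Gamma_2$ in the same way. Clearly $X$ carries $\Gamma_1$ onto $\Gamma_2$. For $(p,p')\in\Gamma_j$, a difference quotient between $z$ and $i$ gives
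$$\int_\R\frac{p'-xp}{x-i}\,\frac{d\mu_j}{x-z}=0,\qquad z\in\C_+,$$
and so $p'=xp$. It follows that
$$\Gamma_j=\Big\{(p,xp):p=\frac r{x+i},\ r\in L^2(\mu_j),\ r\perp\frac1{x-i}\Big\}.$$
For such a pair, $\langle f,p\rangle-\langle g,xp\rangle=\langle(f-xg)/(x-i),r\rangle$. Thus $f-xg$ is constant if and only if $\langle f,p\rangle=\langle g,p'\rangle$ for all $(p,p')\in\Gamma_j$. Hence $Y=(X^*)^{-1}$ satisfies \eqref{const}.

Next we show that $Y$ maps one chain onto the other. Fix $t\in\RR(H_1)$, $t>0$. The operator $R_0$ is quasinilpotent on $\HH_t^{(1)}$, because $(I-wR_0)^{-1}=I+wR_w$ for all $w$. So $R=YR_0Y^{-1}$ is quasinilpotent on the closed subspace $N=Y\HH_t^{(1)}$. Since $F-xR_0F=F(0)$, property \eqref{const} shows that $f-xRf$ is a constant $\ell(f)$ for each $f\in N$. Dividing by $x+i$ and taking norms, we see that $\ell$ is bounded. Iteration gives
$$f=\sum_{k<n}x^k\ell(R^kf)+x^nR^nf,$$
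and the last term tends to zero in $L^2(\mu_2)$ on bounded sets. Therefore $f$ agrees $\mu_2$-a.e.\ with the entire function
$$\widehat f(z)=\ell\big((I-zR)^{-1}f\big).$$

Give $\widehat N=\{\widehat f:f\in N\}$ the norm of $L^2(\mu_2)$. Point evaluations are bounded on $\widehat N$. It is invariant under $F\mapsto\overline{F(\overline z)}$, since $Y$ commutes with conjugation. It is invariant under $R_w$, which corresponds to $R(I-wR)^{-1}$. If $F(w)=0$, then
$$F\,\frac{z-\overline w}{z-w}=F+(w-\overline w)R_wF$$
lies in $\widehat N$ and has the same norm as $F$. So $\widehat N$ is a regular de Branges space. By (c) it equals $\HH^{(2)}_{\tau(t)}$ for a unique $\tau(t)\in\RR(H_2)$. Put $\tau(0)=0$. The same argument applies to $Y^{-1}$, so $\tau$ is an increasing bijection.

Finally, $Y$ induces an isomorphism from $\HH^{(1)}_t/\HH^{(1)}_s$ onto $\HH^{(2)}_{\tau(t)}/\HH^{(2)}_{\tau(s)}$. It has condition number at most $\kappa$ and intertwines the operators induced by $R_\lambda$. Such a similarity changes a Hilbert--Schmidt norm by a factor of at most $\kappa$. Apply Lemma \ref{hs}.
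\end{proof}

\begin{Example}
The constant $\kappa$ cannot be improved. For $\mu=\delta_0+\varepsilon\delta_1$ the largest space of the chain consists of the linear polynomials, and $R_\lambda$ has Hilbert--Schmidt norm $(1+\varepsilon)/\sqrt\varepsilon$ there. Replace $\varepsilon$ by $\kappa^2\varepsilon$ and let $\varepsilon\to0$. This pair satisfies (ii), and also (i) with $\Phi=(1-V)/(1-U)$.
\end{Example}

\begin{Example}
A diagonal Hamiltonian $\operatorname{diag}(h_1,h_2)$ describes a Krein string, and $d_0(s,t)^2=\int_s^th_1\int_s^th_2$ is the length of a piece of the string times its mass. If two such Hamiltonians satisfy $\mu_1\leq\mu_2\leq C\mu_1$, then this product changes by a factor of at most $C$ on all corresponding pieces. No regularity of either string is needed. When the first string is homogeneous, this is an estimate of the Muckenhoupt type found in \cite{Be}.
\end{Example}

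\section{Equality of de Branges spaces}

\subsection*{Kernels of a single space}
Let $\Theta_j=E_j^*/E_j$. Then $\HH(E_1)=\HH(E_2)$ exactly when $E_1/E_2$ multiplies $\KK_{\Theta_1}$ onto $\KK_{\Theta_2}$, and \eqref{point} says that the kernels of the two spaces have comparable norms. The next example shows that \eqref{real} and \eqref{point} do not make a function a multiplier.

\begin{Example}
Let $d_n=100^{-n}$, $\lambda_n=\sqrt n+id_n^2$, and $\lambda_n'=\lambda_n+d_n$ for $n\geq1$. Put
$$U=e^{iz}\prod_n\frac{z-\lambda_n}{z-\overline{\lambda_n}},\quad
V=e^{iz}\prod_n\frac{z-\lambda'_n}{z-\overline{\lambda'_n}},\quad
\Phi=\prod_n\frac{z-\overline{\lambda_n}}{z-\overline{\lambda'_n}}.$$
Then $\Phi$ is outer and $V\overline\Phi=U\Phi$. The disks $|z-\sqrt n|<10^{-n}$ are disjoint. Outside them $|\Phi|\asymp1$, and both $1-|U|^2$ and $1-|V|^2$ are comparable to $\min(1,\Im z)$. In the $n$-th disk,
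$$|\Phi|^2\frac{1-|U|^2}{\Im z}\asymp\frac{|z-\overline{\lambda_n}|^2+d_n^2}{|z-\overline{\lambda'_n}|^2}
\asymp1+\frac{d_n^2}{|z-\overline{\lambda'_n}|^2}\asymp\frac{1-|V|^2}{\Im z}.$$
So \eqref{point} holds. However, $|\Phi|\asymp1/d_n$ on an interval of length $d_n^2$ around $\Re\lambda_n'$, whence $\int_k^{k+1}|\Phi|^2dx\gtrsim k$. Since $\KK_U$ contains the translation invariant space $\KK_{e^{iz}}$, the function $\Phi$ is not a multiplier.
\end{Example}

\subsection*{Kernels along a chain}
The situation changes when the comparison is made for a whole chain.

\begin{Theorem}\label{chain}
Let $\RR(H_1)$ and $\RR(H_2)$ be unbounded. For an increasing bijection $\tau:\RR(H_1)\to\RR(H_2)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\HH^{(1)}_t=\HH^{(2)}_{\tau(t)}$ for all $t\in\RR(H_1)$, and the norms are equivalent uniformly in $t$;
\item[(ii)] for all $t\in\RR(H_1)$ these two spaces have the same type, and
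$$A^{-1}K^{(1)}_t(x,x)\leq K^{(2)}_{\tau(t)}(x,x)\leq AK^{(1)}_t(x,x),\qquad x\in\R,$$
with $A\geq1$ independent of $t$.
\end{enumerate}
Such a $\tau$ exists if and only if $\mu_1\asymp\mu_2$. Under {\rm(ii)} each of the two measures is at most $CA^2$ times the other, where $C$ is absolute.
\end{Theorem}

The proof needs a way to recover a kernel in the plane from its values on the line. Let $\mathcal P$ denote the Poisson integral in $\C_+$, and for $z=x+iy$ put $z'=x+2iy$.

\begin{Lemma}\label{outer}
Let $K$ be the kernel of a regular de Branges space of type $\sigma$, and write $K(z)=K(z,z)$. For $z=x+iy\in\C_+$ put $\Omega(z)=\exp\big(2\sigma y+\mathcal P[\log K](z)\big)$. Then
$$K(z)\leq\Omega(z)\leq2K(z)\log_2\frac{9K(z')}{4K(z)}\leq5K(z').$$
\end{Lemma}

\begin{proof}
A function $F$ of norm one is of Cartwright class, has type at most $\sigma$, and satisfies $|F|^2\leq K$ on $\R$. Hence $|F(z)|^2\leq\Omega(z)$, which is the first inequality.

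Write the space as $\HH(E)$, choosing $E$ so that $\Theta=E^*/E$ vanishes at $z$. Recall that
$$K(w)=\frac{|E(w)|^2(1-|\Theta(w)|^2)}{4\pi\Im w}\ \text{ on }\C_+,\qquad K=\frac{|E|^2|\Theta'|}{2\pi}\ \text{ on }\R.$$
The function $E$ is of Cartwright class and of Hermite--Biehler class. Therefore $\log|E(z)|=\sigma y+\mathcal P[\log|E|](z)$, and $|E|$ increases along vertical lines in $\C_+$ \cite{dB}. So $p=\partial_y\log|E|^2$ is a positive harmonic function with boundary values $|\Theta'|$. By Jensen's inequality,
$$\Omega(z)\leq\frac{|E(z)|^2}{2\pi}\mathcal P[|\Theta'|](z)\leq2y\,p(z)K(z).$$
Harnack's inequality gives $p(x+i\eta)\geq yp(z)/\eta$ for $\eta\geq y$. Integrating over $[y,2y]$, we get $yp(z)\leq\log_2|E(z')/E(z)|^2$. By the Schwarz lemma $|\Theta(z')|\leq1/3$, so $|E(z')/E(z)|^2\leq9K(z')/(4K(z))$. This proves the second inequality. The third follows from $\log_2a\leq a$.
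\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
The implication $(i)\implies(ii)$ is clear. If $\mu_1\asymp\mu_2$, then $\HH^{(1)}_t$ with the norm of $L^2(\mu_2)$ is a regular de Branges space, and the same holds with the indices exchanged. So (c) provides a bijection $\tau_0$ satisfying (i). It remains to show that (ii) implies $\mu_1\asymp\mu_2$ and $\tau=\tau_0$.

{\em The measures are comparable.} Extend $\tau$ affinely over the complementary intervals of $\RR(H_1)$. By (a), condition (ii) then holds for every $t>0$.

Fix $x\in\R$ and $r>0$. As in the subordinacy theory of Jitomirskaya and Last \cite{JL}, we match $r$ with a length. The matrices $G^{(2)}_x(0,s)$ increase with $s$ and are eventually invertible. They are unbounded, since the system is in the limit point case. So we can choose $t$ such that $G=G_x^{(2)}(0,\tau(t))$ satisfies
$$\sqrt{\det G}=\frac1{4r}.$$
Write $K_1(z)=K^{(1)}_t(z,z)$ and $K_2(z)=K^{(2)}_{\tau(t)}(z,z)$, and note that $G_{11}=K_2(x)$.

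Let $|z-x|\leq2r$. By \eqref{voc} and Lemma \ref{hs}, every solution $y$ of the second system satisfies, in the norm of $L^2_{H_2}(0,\tau(t))$,
\begin{equation}\label{jl}
\tfrac14\|y\|^2\leq y(0)^*Gy(0)\leq\tfrac94\|y\|^2.
\end{equation}
For $y=\xi$ this gives $K_2(z)\leq4K_2(x)$. Now take $z=x+ir$ and $y(0)=(q_2(z),1)^{\top}$. Then $y(0)^*Gy(0)\geq\det G/G_{11}$, so \eqref{jl} gives
\begin{equation}\label{weyl}
\frac1{K_2(x)}\leq36\,r\,\Im q_2(x+ir).
\end{equation}

We transfer the first of these estimates to the other system. Let $z\in\C_+$ and $|z-x|\leq r$. By (ii) and Lemma \ref{outer},
$$K_1(z)\leq\Omega_1(z)\leq A\Omega_2(z)\leq5AK_2(z')\leq20A^2K_1(x).$$
By symmetry and continuity, $K_1(z)\leq20A^2K_1(x)$ on the whole disk $|z-x|\leq r$. The function $F=K^{(1)}_t(\cdot,x)/K_1(x)$ thus satisfies $F(x)=1$ and $|F|\leq5A$ on this disk. By the Schwarz lemma, $|F(z)|\geq1/2$ for $|z-x|\leq\delta r$, where $\delta=1/(12A)$. By (a), $\int|F|^2d\mu_1\leq1/K_1(x)$. Together with \eqref{weyl} this yields
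$$\frac{\mu_1([x-\delta r,x+\delta r])}{2\delta r}\leq864A^2\,\Im q_2(x+ir).$$
Integrate in $x$ against a non-negative continuous function with compact support, and let $r\to0$. We obtain $\mu_1\leq864\pi A^2\mu_2$. The reverse inequality follows by symmetry.

{\em The bijection is $\tau_0$.} The map $\rho=\tau_0^{-1}\circ\tau$ is an increasing bijection of $\RR(H_1)$. It preserves types, and it preserves the diagonal of the kernel on $\R$ up to bounded factors. Suppose that $\rho$ moves a point $a$. Then $\rho(a)$ lies strictly between $a$ and $\rho(\rho(a))$. So, dropping the index $1$, there are $0<s<t$ in $\RR(H)$ such that $(s,t)$ is not indivisible, $\HH_s$ and $\HH_t$ have the same type, and $K_t\lesssim K_s$ on $\R$.

By \eqref{voc} with $\lambda=0$ and Gronwall's inequality,
$$(1+|w|)^{-2}\lesssim K_s(w,w)\lesssim e^{2s|w|}.$$
The middle inequality of Lemma \ref{outer} now gives
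$$K_t(w,w)\lesssim(1+|w|)K_s(w,w),\qquad w\notin\R.$$
Take $F\in\HH_t$ and $P\in\HH_t\ominus\HH_s$, and consider the entire function $\gamma(w)=\langle R_wF,P\rangle$. The function
$$F_w=F-F(w)\frac{K_s(\cdot,w)}{K_s(w,w)}$$
vanishes at $w$, and its norm is $O((1+|w|)^{1/2})$. Since $\HH_s$ is invariant under $R_w$,
$$|\gamma(w)|=\Big|\Big\langle\frac{F_w}{x-w},P\Big\rangle_{L^2(\mu)}\Big|\lesssim\frac{(1+|w|)^{1/2}}{|\Im w|}.$$
On the circle $|w|=L$ we have $|w^2-L^2|=2L|\Im w|$. So the maximum principle gives $|(w^2-L^2)\gamma(w)|\lesssim L^{3/2}$ for $|w|\leq L$ and $L\geq1$. Letting $L\to\infty$ shows that $\gamma\equiv0$. Thus $R_0$ induces the zero operator on $\HH_t/\HH_s$. By Lemma \ref{hs}, $\det\int_s^tH=0$, so $(s,t)$ is indivisible. This contradiction completes the proof.
\end{proof}

The lifting theorem shows that Theorem \ref{chain} accounts for every equality of regular spaces.

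\begin{Corollary}
Two regular de Branges spaces $\HH(E_1)$ and $\HH(E_2)$ are equal as sets if and only if there are $H_1$, $H_2$, and $\tau$ satisfying condition {\rm(ii)} of Theorem \ref{chain}, and a point $L\in\RR(H_1)$, such that
$$\HH(E_1)=\HH^{(1)}_L\quad\text{and}\quad\HH(E_2)=\HH^{(2)}_{\tau(L)}$$
isometrically.
\end{Corollary}

\begin{proof}
Sufficiency is contained in Theorem \ref{chain}. For necessity, apply Theorem \ref{lift}, in the half plane, to the multiplier $E_1/E_2$. The measures
$$d\mu_1=|g_1/E_1|^2dx,\qquad d\mu_2=|h|^2d\mu_1$$
are comparable, and $\HH(E_j)$ is contained isometrically in $L^2(\mu_j)$. The identity $F(i)/(x-i)=F/(x-i)-R_iF$ shows that $\int(1+x^2)^{-1}d\mu_j<\infty$. So $\mu_j$ is the spectral measure of a Hamiltonian $H_j$. The set $\RR(H_j)$ is unbounded, since otherwise $\mu_j$ would be discrete. Now use (c) and the bijection $\tau_0$.
\end{proof}

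Recall that the Christoffel function $\lambda_n(\mu,x)$ is the minimum of $\int|p|^2d\mu$ over the polynomials of degree less than $n$ with $p(x)=1$. The measures below may have any spectral type.

\begin{Corollary}
Let $\mu$ and $\nu$ be measures on $\R$ with infinite support, each determined by its moments. Then $\mu\asymp\nu$ if and only if $\lambda_n(\mu,x)\asymp\lambda_n(\nu,x)$ uniformly in $n\geq1$ and $x\in\R$.
\end{Corollary}

\begin{proof}
The polynomials of degree less than $n$ form a member of each chain, of type zero, and the diagonal of its kernel is $1/\lambda_n$. Any other member would contain all polynomials. Evaluation at $i$ would then be bounded on the polynomials, contradicting determinacy. So each $\RR(H_j)$ is a sequence increasing to infinity, and Theorem \ref{chain} applies.
\end{proof}

\section{Complete invariants}

Let $\mathcal X=\prod_{n\geq1}\{0,\dots,n-1\}$. Rosendal \cite{Ro} proved that the relation $\sup_n|a_n-b_n|<\infty$ on $\mathcal X$ is a {\em complete $K_\sigma$} equivalence relation: every $\sigma$-compact equivalence relation is Borel reducible to it. We give inner functions the topology of locally uniform convergence.

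\begin{Theorem}\label{complete}
There is a continuous map $a\mapsto U_a$ from $\mathcal X$ to the meromorphic inner functions with $1\leq|U_a'|\leq3$ on $\R$ such that
$$\MM(U_a,U_b)\neq\{0\}\iff\sup_n(a_n-b_n)<\infty.$$
Moreover, $U_a$ and $U_b$ are equivalent if and only if $\sup_n|a_n-b_n|<\infty$.
\end{Theorem}

\begin{proof}
Let $r_n=4^{n^2}$ and
$$P_a(z)=\prod_{n\geq1}\Big(1-\frac{i2^{a_n}z}{r_n}\Big)\Big(1-\frac{i2^{-a_n}z}{r_n}\Big),\qquad E_a=e^{-iz/2}P_a.$$
Put $U_a=E_a^*/E_a$. On $\R$ we have $1\leq|U_a'|\leq1+2\sum(2^{a_n}+2^{-a_n})/r_n\leq3$. Likewise $1-|U_a(z)|^2\asymp\min(1,\Im z)$ on $\C_+$.

For real $x$, with $s_n=x/r_n$,
$$\Big|\frac{P_a(x)}{P_0(x)}\Big|^2=\prod_{n\geq1}\Big(1+\frac{(2^{a_n}-2^{-a_n})^2s_n^2}{(1+s_n^2)^2}\Big).$$
Let $n$ be the least index with $x^2<r_nr_{n+1}$. For $k\neq n$ the $k$-th factor lies between $1$ and $1+4^{-k}$. So the product is comparable to $1+4^{a_n}s_n^2/(1+s_n^2)^2$. We draw two conclusions. First, $P_a/P_b$ is bounded if and only if $\sup(a_n-b_n)<\infty$. Second, $|P_a/P_b|\lesssim|z+i|^{1/2}$ for all $a$ and $b$. Both statements extend from $\R$ to $\C_+$, because the functions $P_a$ are outer there.

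If $P_a/P_b$ is bounded, then $\HH(E_a)\subseteq\HH(E_b)$, so $E_a/E_b\in\MM(U_a,U_b)$. Conversely, let $0\neq\Phi\in\MM(U_a,U_b)$. Then $S=\Phi E_b/E_a$ multiplies $\HH(E_a)$ into $\HH(E_b)$. It is entire, since $\HH(E_a)$ has no common zero. Comparing kernels gives
$$|S(z)|+|S(\overline z)|\lesssim|P_b(z)/P_a(z)|\lesssim|z+i|^{1/2},\qquad z\in\C_+.$$
Hence $S$ is a non-zero constant and $P_a/P_b$ is bounded. The last assertion follows by applying this in both directions.
\end{proof}

\begin{Corollary}
Equivalence of inner functions is Borel bireducible with a complete $K_\sigma$ equivalence relation. In particular, it is not Borel reducible to the orbit relation of any Borel action of a Polish group.
\end{Corollary}

\begin{proof}
Theorem \ref{complete} gives one reduction. For the other, define $k^u$ by the same formula for every analytic self-map $u$ of $\D$. Consider the triples $(u,v,\phi)$ with $|u(0)|,|v(0)|\leq1-1/n$ and
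$$n^{-1}k^v_\lambda(z)\leq\phi(z)\overline{\phi(\lambda)}k^u_\lambda(z)\leq nk^v_\lambda(z)$$
in the order of positive definite kernels. For each $n$ they form a compact set. The union of the projections of these sets is a $K_\sigma$ equivalence relation, which restricts to ours on the inner functions.

The last assertion follows from the theorem of Kechris and Louveau \cite{KL}: the $K_\sigma$ relation $E_1$ of eventual equality of sequences in the Cantor set is not Borel reducible to any such orbit relation.
\end{proof}

Thus no Borel assignment of countable structures, or of operators up to unitary equivalence, classifies model spaces up to multipliers.

\end{document}
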